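\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\stmt}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}
\newcommand{\prf}[1]{\noindent\textit{#1.}}
\newcommand{\done}{\hfill$\Box$\medskip}

\title{Detecting unstable periodic spatio-temporal states \\ to all orders from a single close passage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Detecting UPSTSs to all orders}
\institute{}

\abstract{A method is proposed that recovers an unstable periodic spatio-temporal state from one passage of a free-running trajectory near it. It uses neither the equations of motion nor an embedding, and it applies to the signal of a single probe. For a hyperbolic non-resonant state, an approach to distance $\delta$ is proved to give an error smaller than every power of $\delta$. Two systems are treated: (i) the fluid model of the Pierce diode and (ii) the one-dimensional complex Ginzburg-Landau equation. For the latter, under a weak small-divisor condition, a passage of $n$ periods gives the error $\exp(-\kappa' n\ln^3n)$ for every $\kappa'$ below an explicit constant $\kappa$. No method using one passage can improve this constant over the corresponding class of analytic systems.}

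\begin{document}
\maketitle

Unstable periodic orbits organize chaotic motion. Averages over an attractor can be expanded in them~\cite{Cvit}, and they are the targets of chaos control~\cite{OGY}. In a spatially extended system this part is played by the unstable periodic spatio-temporal states (UPSTSs). Such a state has to be located before it can be used, and the attainable precision depends on the access one has to the system.

If the equations are known and the solver can be restarted from any field, a good guess can be refined by Newton-type methods~\cite{Zoldi,Visw} or by stabilizing transformations~\cite{SD,Crofts}. The problem is harder when only a free-running trajectory is available, as in an experiment or a stored simulation. Close returns~\cite{LK} locate an orbit to within the distance $\delta$ at which the trajectory passes it. Hramov and Koronovskii~\cite{HK} carried the Schmelcher-Diakonos method~\cite{SD} over to extended systems by working with the values of the field at a few points. They assume that these values are in one-to-one correspondence with a low-dimensional attracting set, and they obtain each new field by waiting until the trajectory reproduces the requested values. The state they return is thus a piece of the trajectory, and its error is again at least $\delta$. Local linear models~\cite{So} remove the first-order error. More recent work uses dynamic mode decomposition~\cite{PK}, learned coordinates~\cite{BS}, or polynomial surrogates whose orbits are certified afterwards with the true equations~\cite{LM}. To our knowledge, none of these data-based methods has an a priori error bound better than a fixed power of $\delta$.

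In this Letter we show that one passage of a free-running trajectory determines a hyperbolic non-resonant UPSTS with an error smaller than \emph{every} power of $\delta$ (Theorem~1). No low-dimensional set, embedding dimension or stabilizing matrix is needed. For analytic systems with a parabolic spectrum we find the optimal rate, including its constant (Theorems~2 and~3). We apply the results to both systems of ref.~\cite{HK}, the Pierce diode and the complex Ginzburg-Landau equation (CGLE).

Our first system is the fluid model of the Pierce diode~\cite{Godfrey}. The velocity $v$ and density $\rho$ of an electron beam and the potential $\varphi$ obey, for $0<x<1$,
\begin{equation}\label{pierce}
\begin{gathered}
v_t+vv_x=\varphi_x,\qquad \rho_t+(\rho v)_x=0,\\
\varphi_{xx}=\alpha^2(\rho-1),
\end{gathered}
\end{equation}
with $v=\rho=1$ at $x=0$ and $\varphi=0$ at both ends.

We describe the motion near a UPSTS in a form that also covers other systems. Choose a Poincar\'e secant through the state and count one crossing per period. Let $w_j$, an element of a real Banach space $X$, be the deviation of the $j$-th crossing from the state. Then
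\begin{equation}\label{map}
\begin{gathered}
w_{j+1}=G(w_j),\qquad g_{j+1}=g_j+\psi(w_j),\\
y_j=h(g_j,w_j),
\end{gathered}
\end{equation}
with $G(0)=0$ and $\psi(0)=0$. The finite-dimensional variable $g$ labels the copies of the state generated by continuous symmetries; it is absent for the diode.

The \emph{reading} $y_j$, an element of a Banach space, is whatever is recorded during the $j$-th period. For example, let $t_j$ be the times at which the signal of a probe crosses a fixed level transversally. Then $y_j$ may be the interval $t_{j+1}-t_j$, the waveform on this interval rescaled to unit duration, or the whole field on it. We seek the reading $y_*=h(g_*,0)$ of an exact periodic state. The method will not use $G$, $\psi$, $h$ or $w_j$. Our assumptions are the following.

(A) The operator $M=DG(0)$ is compact and has no eigenvalue on the unit circle. Its nonzero eigenvalues $\mu$ are the multipliers.

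(S) The maps $G$, $\psi$, $h$ have Taylor expansions of every order at $w=0$, $g=g_*$, with bounds uniform in $g_*$.

(N) No nonempty product of multipliers, with repetitions allowed, equals $1$.

Let $P_s$, $P_u$ be the stable and unstable projections of $M$. There are $\gamma>0$ and an equivalent norm $\max(\|P_sw\|,\|P_uw\|)$ in which $MP_s$ and $M^{-1}P_u$ have norm at most $e^{-2\gamma}$. Fix a small $r>0$. A \emph{passage of length $n$} is a piece of trajectory with $\|w_j\|\le r$ for $0\le j\le n$. In this ball the inequality $\|P_uw_j\|\ge\|P_sw_j\|$ persists once it holds, and from then on the adapted norm grows by at least $e^\gamma$ per step. Before that, it shrinks by at least the same factor. Hence
\begin{equation}\label{cone}
\|w_j\|\le C\max\big(e^{-\gamma j},e^{-\gamma(n-j)}\big).
\end{equation}
Here and below $c,C$ are positive constants independent of $n$ and of the passage.

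The method is as follows. Fix $0<\theta<1/4$, put $\ell=\lfloor\theta n\rfloor$, and choose $B$ with $n\le B\le e^n$. Let $\bar y_i$, $0\le i\le2\ell$, be the measured value of $y_{n-3\ell+i}$, with an error of at most $\xi$. A real filter $q=(q_0,\dots,q_\ell)$ is \emph{admissible} if
\begin{equation}
\sum_kq_k=1,\qquad \sum_k|q_k|\le B .
\end{equation}
Write $(q\bar y)_i=\sum_kq_k\bar y_{i+k}$. We select the admissible filter that makes the record most nearly constant, and return its output:
\begin{equation}\label{method}
\begin{gathered}
\hat q\in\mathop{\rm arg\,min}_q\ \max_{0\le i\le\ell}\|(q\bar y)_i-(q\bar y)_0\|,\\
\hat y=(\hat q\bar y)_0 .
\end{gathered}
\end{equation}
This is a convex problem with $\ell+1$ unknowns. For a scalar reading it is a linear programme.

\stmt{Theorem 1}{Assume (A), (S) and (N). For every $A>0$ there is $C_A$ such that, for all sufficiently large $n$ and every passage of length $n$,
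\[
\|\hat y-y_*\|\le e^{-An}+C_AB\xi .
\]
Here $y_*=h(g_*,0)$, with $g_*$ exponentially close to the values of $g_j$ in the window used.}

If the trajectory comes within $\delta$ of the state, then $\|w_j\|\le C^j\delta$ during the next steps, so a passage with $n\ge c\ln(1/\delta)$ follows. For exact data the error is therefore $o(\delta^A)$ for every $A$. In particular, if the closest approach in a record decreases as a power of the record length, the error decreases faster than every such power. With $B=n$, noise is amplified by only $O(n)$.

The form of~(\ref{method}) is not new. It belongs to the family of Shanks and reduced rank extrapolation~\cite{Shanks,Sidi}. An $\ell^1$ constraint on the weights is used in ref.~\cite{BTA}, and a related filter is applied to invariant tori in ref.~\cite{RB}. The nonlinear analyses of refs.~\cite{Sidi,BTA} treat the nonlinearity as a perturbation of the linear iteration. We instead cancel the nonlinear terms order by order. Behind this are the classical fact that they evolve with products of multipliers (see, e.g., ref.~\cite{Mezic}) and Shilnikov's boundary-value description of a passage~\cite{Shil}. Our first lemma is the commutation argument of adaptive filtering~\cite{JN}. It reduces the problem to the existence of one good filter.

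\stmt{Lemma 1}{If an admissible $q$ satisfies $\|(q\bar y)_i-y_*\|\le\varepsilon$ for $0\le i\le\ell$, then $\|\hat y-y_*\|\le3B\varepsilon$.}

\prf{Proof} The minimum in~(\ref{method}) is at most $2\varepsilon$. Consider $\sum_{i,k}q_i\hat q_k\bar y_{i+k}$. Summing over $k$ first shows that it is within $2B\varepsilon$ of $\hat y$. Summing over $i$ first shows that it is within $B\varepsilon$ of $y_*$.\done

To construct a good filter we introduce a norm that measures how nearly a sequence is a sum of such products. It is designed to tolerate Jordan blocks and coincidences between different products. All spaces are complexified. Fix a length $m$, a cutoff $W\ge1$ and a small $\eta>0$, and put
\begin{equation}
K=\lceil 2Wm/\ln(1/\eta)\rceil .
\end{equation}
Let $\nu_s$ and $\nu_u$ denote products of stable and of unstable multipliers, either of which may be empty. Let $\Lambda$ be the finite set of numbers $\nu=\nu_s\nu_u$ having between $1$ and $K$ factors and $|\nu_s|>e^{-W}$. Let $\sigma$ be the least of $1$ and the numbers $|1-\nu|$, $\nu\in\Lambda$. By (N), $\sigma>0$.

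Let $d$ be the number of multipliers with $|\mu|\ge e^{-W-2}$, and surround each of them by the set $D_\mu=\{\mu e^\lambda:|\lambda|<\eta^2\}$. Let $R\ge1$ bound $\|(z-M)^{-1}\|$ for all $z$ outside these sets with $|z|\ge e^{-W-1}$. We require
\begin{equation}\label{small}
\eta\le\min\Big\{e^{-2},\gamma,\frac1m,\frac1{2d+1}\Big\},\quad 4K\eta^{1/2}\le\sigma .
\end{equation}

An \emph{elementary sequence of order $k$} is
\begin{equation}
\Phi_j=\nu_s^{\,j}\,\nu_u^{\,j-m}e^{\epsilon j},\qquad 0\le j\le m,
\end{equation}
where $\nu_s\nu_u$ has between $1$ and $k$ factors and $|\epsilon|\le k\eta$. It satisfies $|\Phi_j|\le e^k|\nu_s|^j\le\eta^{-k}$. For a vector-valued sequence $f_0,\dots,f_m$ define
\begin{equation}\label{norm}
\|f\|_*=\inf\Big\{\sum_i\eta^{-k_i}\|c_i\|+\max_je^{Wj}\|r_j\|\Big\}.
\end{equation}
The infimum is over all finite decompositions $f_j=\sum_ic_i\Phi^{(i)}_j+r_j$, with $\Phi^{(i)}$ elementary of order $k_i$. We call $r_j$ the remainder. Three properties will be used.

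First,
\begin{equation}\label{equiv}
\max_j\|f_j\|\le\|f\|_*\le e^{Wm}\max_j\|f_j\| ,
\end{equation}
so~(\ref{norm}) is a complete norm. It is invariant under complex conjugation.

Second, orders add when elementary sequences are multiplied, and a product containing a remainder is a remainder. So a bounded multilinear map, applied for each $j$, obeys the same bound in $\|\cdot\|_*$ as in $\|\cdot\|$.

Third, if $k>K$ or $|\nu_s|\le e^{-W}$, then $e^{Wj}|\Phi_j|\le\eta^{-k}$. Such a term can be moved into the remainder at no cost. We may thus assume that every elementary term has $k\le K$ and $\nu=\nu_s\nu_u\in\Lambda$. Its ratio $z=\Phi_{j+1}/\Phi_j=\nu e^\epsilon$ then satisfies
\begin{equation}\label{ratio}
\Big|\frac{z-\nu}{1-\nu}\Big|\le\frac{4K\eta}{\sigma}\le\eta^{1/2},\qquad |z-1|\ge\frac\sigma2 .
\end{equation}

\stmt{Lemma 2}{Under~(\ref{small}), the problem $V_{j+1}=MV_j+f_j$ $(0\le j<m)$, $P_sV_0=P_sw'$, $P_uV_m=P_uw''$ has a unique solution, and
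\begin{gather*}
\|V\|_*\le\Gamma\,(\|f\|_*+\|w'\|+\|w''\|),\\
\Gamma=C(d+1)(m+1)R^2\eta^{-2}.
\end{gather*}}

\prf{Proof} The stable part is solved forwards and the unstable part backwards. This gives existence, uniqueness, and a bound in the maximum norm that is independent of $m$. For the bound in $\|\cdot\|_*$ we first find a particular solution for each term of $f$.

Take a term $c_i\Phi_j$ of order $k$ and ratio $z$. The radii $t\in(0,\eta]$ for which the curve $\{ze^\lambda:|\lambda|=t\}$ meets some $D_\mu$ have measure at most $2d\eta^2<\eta$. Choose another radius. The curve lies in $|z|\ge e^{-W-1}$. Since $e^{\lambda j}$ has mean $1$ on $|\lambda|=t$, the mean of
\[
\Phi_je^{\lambda j}(ze^\lambda-M)^{-1}c_i
\]
over this circle is a particular solution. The sequence $\Phi_je^{\lambda j}$ is elementary of order $k+1$, so the norm of this solution is at most $R\eta^{-k-1}\|c_i\|$.

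In the same way choose $W'\in[W,W+\eta]$ so that the circle $|z|=e^{-W'}$ misses every $D_\mu$. The remainder $r_j$ is the mean of $z^j\hat r(z)$ over this circle, where $\hat r(z)=\sum_ir_iz^{-i}$. The mean of $z^j(z-M)^{-1}\hat r(z)$ is a particular solution. As $\eta m\le1$, its norm is at most $e(m+1)R\max_je^{Wj}\|r_j\|$.

The boundary conditions are restored by adding sequences $M^jP_sw$ and $M^{j-m}P_uw$. The first is the Cauchy integral of $z^j(z-M)^{-1}w$ over the boundary of the union of the disc $|z|<e^{-W'}$ and the stable sets $D_\mu$. The second is the integral of $z^{j-m}(z-M)^{-1}w$ over the boundary of the union of the unstable sets. On these contours $z^j$, respectively $z^{j-m}$, is either a remainder of norm at most $1$ or a bounded multiple of an elementary sequence of order $1$. The contours have length at most $C(d+1)$. Both sequences therefore have norm at most $C(d+1)R\eta^{-1}\|w\|$. Combining the bounds gives $\Gamma$.\done

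The filter we need is given by the coefficients of
\begin{equation}\label{filter}
q(z)=\prod_{\nu\in\Lambda}\Big(\frac{z-\nu}{1-\nu}\Big)^K .
\end{equation}
They are real and sum to $1$. The degree is $D=K|\Lambda|$. Since $(1+|\nu|)/|1-\nu|\le3/\sigma$, we have $\sum|q_i|\le Q$, where $Q=(3/\sigma)^D$.

\stmt{Lemma 3}{Let $w_0,\dots,w_m$ be a trajectory with $\|w_j\|\le\chi$. Assume~(\ref{small}) and $\Gamma/\sigma\le\chi^{-1/5}$. Suppose that either $G,\psi,h$ are analytic, uniformly in $g$, or they have Taylor expansions of a fixed order $K_0\ge2$ with $\chi^{K_0/2}\le e^{-Wm}$. If $\chi$ is below a constant depending only on the system and $K_0$, then there is $g_*$ with $|g_j-g_*|\le\chi^{1/2}$ and
\[
\Big\|\sum_iq_iy_{j+i}-y_*\Big\|\le Qe^{-Wj},\qquad 0\le j\le m-D .
\]}

\prf{Proof} Write $G(w_j)=Mw_j+N(w_j)+f_j$. Here $N$ is the nonlinear part of the Taylor polynomial, or of the convergent series, in which case $f=0$. By~(\ref{equiv}), $\|f\|_*\le C\chi$.

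Map a sequence $U$ to the solution of Lemma~2 with forcing $N(U)+f$ and with $w'=w_0$, $w''=w_m$. On the ball $\|U\|_*\le\chi^{3/4}$ this map has values of norm at most $C\Gamma\chi\le\chi^{3/4}$ and Lipschitz constant at most $C\Gamma\chi^{3/4}<1$. So it has a fixed point $U$ there. The trajectory $w$ solves the same boundary-value problem. The maximum-norm bound gives
\[
\max_j\|U_j-w_j\|\le C\chi^{3/4}\max_j\|U_j-w_j\| .
\]
Hence $w=U$ and $\|w\|_*\le\chi^{3/4}$.

Expanding $\psi$ in the same way gives $\|\psi(w)\|_*\le C\chi^{3/4}$. We solve $\tilde g_{j+1}-\tilde g_j=\psi(w_j)$ term by term. An elementary term is divided by $z-1$, and the remainder is replaced by $-\sum_{i\ge j}r_i$. We then take the real part. By~(\ref{ratio}), $\|\tilde g\|_*\le C\chi^{3/4}/\sigma\le\chi^{1/2}$, and $g_j-\tilde g_j$ is a constant $g_*$. Expanding $h$ at $(g_*,0)$, and using~(\ref{equiv}) for the Taylor error, gives $\|y-y_*\|_*\le C\chi^{1/2}<1$.

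Now apply the filter to a decomposition of $y-y_*$ of cost less than $1$. The remainder contributes at most $Qe^{-Wj}$ times its cost. An elementary term of order $k$ is an eigensequence of the shift. By~(\ref{ratio}), the factor of~(\ref{filter}) belonging to its $\nu$ multiplies it by at most $\eta^{K/2}\le e^{-Wm}$. The other factors form a filter of $\ell^1$ norm at most $Q$. So this term contributes at most $Qe^{-Wm}\eta^{-k}\|c_i\|$. Summation gives the claim.\done

\prf{Proof of Theorem 1} Apply Lemma~3 to the stretch $\ell\le j\le n-\ell$ of the passage. Then $m=n-2\ell$ and, by~(\ref{cone}), $\chi=Ce^{-\gamma\ell}$. The data begin $n-4\ell$ steps into this stretch. If $D\le\ell$ and $Q\le B$, the filter~(\ref{filter}) is admissible, and Lemma~1 gives
\begin{equation}\label{master}
\|\hat y-y_*\|\le3BQ\big(e^{-W(1-4\theta)n}+\xi\big).
\end{equation}
Take $W=(A+3)/(1-4\theta)$, an integer $K_0>1+2W/(\gamma\theta)$, and $\eta=e^{-n/H}$ with a constant $H$. Then $K\le2WH+1$, so $|\Lambda|$, $1/\sigma$, $D$ and $Q$ are bounded independently of $n$. The resolvent has finitely many poles in $|z|\ge e^{-W-2}$, of order at most $p_0$, say. Hence we may take $R=C\eta^{-2p_0}$, and
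\[
\Gamma/\sigma\le Cn\,e^{(4p_0+2)n/H}.
\]
For $H>5(4p_0+2)/(\gamma\theta)$ all the conditions hold when $n$ is large, and~(\ref{master}) proves the theorem.\done

Passages can be recognized from the probe by a recurrence test of fixed tolerance. Suppose that the trajectory is precompact. Suppose also that the only complete trajectories in its closure having the probe signal of the UPSTS are the UPSTS and its symmetric copies. Then there are $\varepsilon_0,t_0>0$ with the following property. Whenever the signal on $[t-t_0,t+t_0]$ is within $\varepsilon_0$ of a time shift of the periodic signal, the state at time $t$ is within a prescribed distance of these orbits. Otherwise we could let $\varepsilon_0\to0$ and $t_0\to\infty$, and a limit trajectory would contradict the supposition. The one-to-one correspondence assumed in ref.~\cite{HK} implies this condition.

We now return to the diode. Its smoothness needs an argument, because the transit time depends on the solution. Consider a nonstationary periodic state with $v>0$ and $0<\rho<\infty$, which is the regime of complete transmission. We use the integral formulation of Godfrey~\cite{Godfrey}. Put $E(t)=\varphi_x(0,t)$. The electron injected at time $s$ feels the field $\varphi_x=E(t)+\alpha^2(t-s-x)$, so its position is
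\begin{equation}\label{lagr}
x(t,s)=t-s+\frac1\alpha\int_s^tE(t')\sin\alpha(t-t')\,dt' .
\end{equation}
At this position $v=\partial_tx$ and $1/\rho=1+\alpha^{-1}E(s)\sin\alpha(t-s)$. Define $S=S(t)$ by $x(t,S)=1$. The condition $\int_0^1\varphi_x\,dx=0$ becomes
\begin{multline}\label{field}
E(t)=\frac{\alpha^2}2\big[1-(t-S)^2\big]\\
-\alpha\int_S^t(t-s)E(s)\sin\alpha(t-s)\,ds .
\end{multline}
In particular, the single signal $E$ determines the whole state.

As coordinates we use the transit time $\tau=t-S$ and the function $\tilde E(u)=E(S+\tau u)$ in $C[0,1]$. The constraint $x(t,S)=1$ is analytic in $(\tau,\tilde E)$. We add the secant $\tilde E(1)={\rm const}$, placed where the periodic signal has nonzero slope. Together they define an analytic submanifold of codimension two. It is locally a graph over a closed subspace, which we take as $X$.

Let $Z(t)\in\mathbb R^5$ consist of $t$ and the two complex integrals $\int_0^tE(s)s^ie^{-{\rm i}\alpha s}ds$, $i=0,1$. Then $x(t,s)$ and $v$ are analytic functions of $Z(t),Z(s)$. By~(\ref{field}), $E(t)$ and $dZ/dt$ are analytic functions of $Z(t),Z(S)$.

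Start at $t=0$ and put $t_0(u)=-\tau+\tau u$. Let $t_{k+1}(u)$ be the exit time of the electron injected at $t_k(u)$, and let $Z_k(u)=Z(t_k(u))$. The curve $Z_0\in C^1[0,1]$ depends analytically on $w$. Differentiating $x(t_{k+1},t_k)=1$ gives $dt_{k+1}=dt_k/(\rho v)$. Thus $Z_{k+1}$ solves an ordinary differential equation in $u$, with $Z_{k+1}(0)=Z_k(1)$. Its right-hand side is analytic in $Z_{k+1},Z_k$ and linear in $dZ_k/du$. By the implicit function theorem in $C^1[0,1]$, every $Z_k$ depends analytically on $w$ near $w=0$.

Next, $dS/dt=\rho v$ is an analytic function of $Z(t)$, $Z(S)$ and $E(S)$. Induction then shows that, once the $i$-th iterate $S^i(t)$ is positive, $E^{(i)}(t)$ exists and is an analytic function of $Z(t),Z(S),\dots,Z(S^{i+1})$. Consequently $E^{(i)}(t_k(u))$ is analytic in $w$ for $k>i$, uniformly in $u$.

Fix an order $K_0$ and a sufficiently late time $t_*$, equal to $t_k(u)$ on the periodic state. Taylor's formula in time about the perturbed time $t_k(u)$ gives
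\[
E(t)=\sum_{i\le K_0}E^{(i)}(t_k(u))\frac{(t-t_k(u))^i}{i!}
\]
up to an error $O((|t-t_*|+\|w\|)^{K_0+1})$. The sum is analytic in $(t,w)$. So $E$, and likewise $dE/dt$ and $Z$, have joint Taylor expansions of order $K_0$, uniformly for $t_*$ in a bounded late interval. Crossing times and injection times solve scalar equations with such expansions and with nonzero derivative, so they inherit the expansions. The same then holds for $\tau$, $\tilde E$, $d\tilde E/du$, $\rho$, $v$ and $\varphi$.

Take for one step of $G$ a sufficiently large fixed multiple of the period. Then $G$ is differentiable at $0$, and $M$ maps boundedly into $\mathbb R\times C^1[0,1]$, so it is compact. Moreover, for every $K_0$ there is $p$ such that $G^p$ and $h\circ G^p$ have expansions of order $K_0$.

This weaker form of (S) suffices. Passing to $G^p$ multiplies both $W$ and $\gamma$ by $p$, so the order $K_0$ required in the proof of Theorem~1 does not change. Condition (N) is inherited. We enlarge the stretch by $O(p)$ steps and apply Lemma~3 to each residue class of $j$ modulo $p$. The filter $q(z^p)$ then serves in Lemma~1. Hence \emph{Theorem~1 holds for every hyperbolic non-resonant periodic state of~(\ref{pierce}) in the regime of complete transmission.}

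Our second system is the CGLE~\cite{AK},
\begin{equation}\label{cgle}
u_t=u-(1-{\rm i}\alpha)|u|^2u+(1+{\rm i}\beta)u_{xx},
\end{equation}
with period $L$ in $x$, on the real Hilbert space $H^1$. Let $u_*(x,t+T)=e^{{\rm i}\Omega}u_*(x,t)$. The readings are built from $|u|^2$ at one point, several points or all points; for $\Omega=0$ one may use $u$ itself. We assume that $\partial_tu_*$, ${\rm i}u_*$ and $\partial_xu_*$ are independent at $t=0$, and take for $X$ their orthogonal complement.

For the initial field $u_*(\cdot,0)+w$, the implicit function theorem gives a time near $T$, a phase $\Omega+\psi_1(w)$ and a shift $\psi_2(w)$ that bring the solution back to $u_*(\cdot,0)+X$. This is the form~(\ref{map}), with $g$ the accumulated phase correction and shift. The three trivial multipliers are thereby removed from $M$.

Solutions depend analytically on the initial field and on the coefficients of the equation~\cite{Henry}. Rescaling time and passing to a moving frame turn the final time and the shift into coefficients~\cite{Ang}. Therefore $G$, $\psi$ and $h$ are analytic. The bounds are uniform in $g$ as long as the chosen probe crossing stays uniformly transversal.

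The linearized equation is $(1+{\rm i}\beta)\partial_x^2$ plus a bounded operator. Over the reals, each nonzero eigenvalue $(2\pi k/L)^2$ of $-\partial_x^2$ has multiplicity four, so the $i$-th eigenvalue is $(\pi i/2L)^2+O(i)$. The growth rate of a $k$-dimensional volume is a trace of the generator~\cite{Temam}. It is therefore at most $Ck$ minus the sum of the first $k$ of these eigenvalues. The operator $M$ is the monodromy operator followed by a phase rotation and an orthogonal projection. Thus $M$ is compact, and its singular values satisfy
\begin{equation}\label{vol}
s_1s_2\cdots s_k\le\exp(-bk^3/3+Ck^2)
\end{equation}
with $b=\pi^2T/(4L^2)$.

Theorem~1 therefore applies to every hyperbolic non-resonant state of this kind. Analyticity gives more if (N) holds in the following quantitative form.

(D) Every product $\nu=\mu_1\cdots\mu_k$ of multipliers satisfies $|\nu-1|\ge c\exp(-\omega^C)$, where $\omega=\sum_i\big|\ln|\mu_i|\big|$.

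\stmt{Theorem 2}{Let $X$ be a Hilbert space and let $G,\psi,h$ be analytic, uniformly in $g$. Assume (A), (D) and~(\ref{vol}), and put
\[
\kappa=\frac{16\,b}{27\pi\,\zeta(3/2)^2},
\]
where $\zeta$ is the Riemann zeta function. Take $B=e^n$. For every $\kappa'<(1-4\theta)\kappa$, all sufficiently large $n$ and every passage of length $n$,
\[
\|\hat y-y_*\|\le\exp(-\kappa'n\ln^3n)+e^{2n}\xi .
\]
For the CGLE, $\kappa=4\pi T/[27\,\zeta(3/2)^2L^2]$.}

Since $\theta$ may be arbitrarily small, every $\kappa'<\kappa$ is attained. In terms of the closest approach, the error for exact data is at most $\delta^{\,c(\ln\ln(1/\delta))^3}$.

\medskip
\prf{Proof} We first count the products of multipliers. Order the $\mu_i$ by decreasing modulus, with multiplicity. Weyl's inequality $|\mu_1\cdots\mu_k|\le s_1\cdots s_k$~\cite{GK} and~(\ref{vol}) show that $s_k$ and $|\mu_k|$ are at most $Ce^{-ck^2}$. So $d\le C\sqrt W$. They also show that, for every $b'<b$ and a suitable $C'$,
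\[
\sum_{i\le k}\ln|\mu_i|\le\sum_{i\le k}(C'-b'i^2)\quad\mbox{for all }k .
\]
Such a majorization is preserved when a convex increasing function is applied to the terms~\cite{GK}. We use the function equal to $-\ln(1-e^{tx})$ for $x\le-\gamma$ and continued by its tangent, whose slope is at most $1/\gamma$. As $t\to0$, any fixed number of terms contributes $O(\ln(1/t))$. The others are bounded by comparison with
\begin{gather*}
-\int_0^\infty\ln(1-e^{-tbx^2})\,dx=c_b\,t^{-1/2},\\
c_b=\tfrac12\sqrt{\pi/b}\;\zeta(3/2).
\end{gather*}
Letting $b'\to b$, we obtain
\[
\ln\prod_{|\mu_i|<1}(1-|\mu_i|^t)^{-1}\le(c_b+o(1))\,t^{-1/2}.
\]
The number $\mathcal N(W)$ of products $\nu_s$ with $|\nu_s|\ge e^{-W}$ is at most $e^{tW}$ times this infinite product. The choice $t=(c_b/2W)^{2/3}$ and the identity $\kappa=4/(27c_b^2)$ give
\begin{equation}\label{count}
\ln\mathcal N(W)\le(1+o(1))\,(W/\kappa)^{1/3}.
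\end{equation}

Next we bound the resolvent. For a trace-class operator one has (ref.~\cite{GK}, Theorem~V.5.1)
\[
\|(I-M/z)^{-1}\|\le\prod_k\frac{1+s_k/|z|}{|1-\mu_k/z|}.
\]
Let $|z|\ge e^{-W-1}$, with $z$ outside all $D_\mu$. The product of the numerators is at most $\exp(CW^{3/2})$. The first $d$ denominators are at least $\eta^2/2$ each. For the others $|\mu_k/z|\le e^{-1}$ and $\sum|\mu_k/z|\le C\sqrt W$, so their product is at least $\exp(-C\sqrt W)$. We may therefore take
\begin{equation}\label{res}
\ln R\le CW^{3/2}+C\sqrt W\ln(1/\eta).
\end{equation}

Now choose $\kappa_1$ with $\kappa'/(1-4\theta)<\kappa_1<\kappa$, and set
\[
W=\kappa_1\ln^3n,\qquad \eta=e^{-n/W}.
\]
Then $K\le2W^2+1$. Every $\nu\in\Lambda$ has $\omega\le W+CK$, so by (D) $\ln(1/\sigma)$ is bounded by a power of $\ln n$. Hence~(\ref{small}) holds for large $n$. By~(\ref{res}), $\ln(\Gamma/\sigma)=o(n)$, so Lemma~3 applies with $\chi=Ce^{-\gamma\ell}$.

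There are finitely many unstable multipliers, so the number of products $\nu_u$ with at most $K$ factors is polynomial in $K$. By~(\ref{count}),
\[
|\Lambda|\le n^{(\kappa_1/\kappa)^{1/3}+o(1)} .
\]
The exponent is less than $1$, so $D=o(n)$ and $\ln Q=o(n)$. The filter is admissible, and~(\ref{master}) proves the theorem.\done

The constant $\kappa$ cannot be increased in this class of systems, even if the whole state is recorded without noise.

\stmt{Theorem 3}{For every $b>0$ there is a map $G$ satisfying the assumptions of Theorem~2 with the following property. For every $\kappa'>\kappa$ and all large $n$ there are a passage of length $n$ and two readings $h,\tilde h$ that coincide along it, while
\[
\|h(0)-\tilde h(0)\|\ge\exp(-\kappa'n\ln^3n).
\]
Both readings are analytic changes of coordinates of the whole state, with bounds independent of $n$. Any method using this passage thus errs by at least half this amount for one of them.}

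\prf{Proof} Let $X=\ell^2$ and
\[
G=M={\rm diag}(e^{a_0},e^{-a_1},e^{-a_2},\dots),
\]
with independent $a_k$ uniform on $[bk^2+1,bk^2+2]$. Then (A) and~(\ref{vol}) hold. For a nonzero finitely supported integer vector $I$, the probability that $|\sum I_ka_k|<\varepsilon$ is at most $2\varepsilon$. The count leading to~(\ref{count}) shows that there are $\exp O(\omega^{1/3})$ vectors with $\sum|I_k|(bk^2+1)\le\omega$. By the Borel-Cantelli lemma we can fix the $a_k$ so that
\begin{equation}\label{sep}
\Big|\sum I_ka_k\Big|\ge ce^{-\sqrt\omega}\quad\mbox{if}\quad 0<\sum|I_k|a_k\le\omega .
\end{equation}
This gives (D).

For this spectrum $\ln\int e^{-tW}d\mathcal N(W)\sim c_bt^{-1/2}$ as $t\to0$. The Tauberian theorem of Hardy and Ramanujan~\cite{HR} states that this implies $\ln\mathcal N(W)\sim3(c_b/2)^{2/3}W^{1/3}$, which is equality in~(\ref{count}). Take $W=\kappa_2\ln^3n$ with $\kappa<\kappa_2<\kappa'$. For large $n$ there are then $n+2$ distinct monomials $m_0=1,m_1,\dots,m_{n+1}$ in the stable coordinates with $m_i(Mw)=\nu_im_i(w)$ and $e^{-W}\le\nu_i\le1$. By~(\ref{sep}), $|\nu_i-\nu_l|\ge e^{-(1+o(1))W}$ for $i\ne l$.

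Let $w_0$ have stable coordinates $r4^{-k}$ and unstable coordinate $re^{-a_0n}/2$. Then $w_j=M^jw_0$ is a passage of length $n$, and $m_i(w_0)\ge e^{-CW}$. Define
\[
F(w)=\sum_{i=0}^{n+1}\frac{m_i(w)}{m_i(w_0)\prod_{l\ne i}(\nu_i-\nu_l)} .
\]
The value $F(w_j)$ is the divided difference of $z^j$ at $n+2$ nodes, so it vanishes for $0\le j\le n$. On the other hand, $F(0)=\prod_{l\ge1}(1-\nu_l)^{-1}\ge1$. The sum $J$ of the moduli of the coefficients of $F$ is at most $e^{(1+o(1))nW}$, and $|F|\le J$ on the complex unit ball.

Take $h(w)=w$ and $\tilde h(w)=w+F(w)\mathbf e/(nJ)$, with $\mathbf e$ a unit vector. The map $\tilde h$ is within $1/n$ of the identity on the complex unit ball, so it is a change of coordinates on a fixed smaller ball. The two readings agree on the passage, and they differ at $0$ by at least $1/(nJ)$.\done

Condition (N) cannot be dropped either. Let $G={\rm diag}(1/2,2)$ and $w_j=(r/2)(2^{-j},2^{j-n})$. The product of the two coordinates equals $r^22^{-n}/4$ throughout the passage, which is of order $\delta^2$. Add this product minus its value on the passage to one component of $h(w)=w$. No reading changes, but $y_*$ moves by an amount of order $\delta^2$.

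In conclusion, the distance at which a free trajectory passes a UPSTS does not limit the precision with which the state can be found. One convex problem on the readings of one passage recovers a hyperbolic non-resonant state to all orders, both for the Pierce diode and for the CGLE. For analytic systems obeying~(\ref{vol}) and (D), the optimal single-passage error is $\exp[-(\kappa+o(1))\,n\ln^3n]$. These results are asymptotic, and no numerical tests are reported here. Hyperbolicity and non-resonance are assumptions on the individual state, which we have not verified for the states computed in ref.~\cite{HK}. The lower bound concerns the class of systems and a single passage. It does not apply to methods that combine many passages or restart a solver.

\begin{thebibliography}{99}

\bibitem{Cvit} \Name{Cvitanovi\'c P.} \REVIEW{Phys. Rev. Lett.}{61}{1988}{2729}.

\bibitem{OGY} \Name{Ott E., Grebogi C. \and Yorke J. A.} \REVIEW{Phys. Rev. Lett.}{64}{1990}{1196}.

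\bibitem{Zoldi} \Name{Zoldi S. M. \and Greenside H. S.} \REVIEW{Phys. Rev. E}{57}{1998}{R2511}.

\bibitem{Visw} \Name{Viswanath D.} \REVIEW{J. Fluid Mech.}{580}{2007}{339}.

\bibitem{SD} \Name{Schmelcher P. \and Diakonos F. K.} \REVIEW{Phys. Rev. Lett.}{78}{1997}{4733}.

\bibitem{Crofts} \Name{Crofts J. J. \and Davidchack R. L.} arXiv:0811.0760 (2008).

\bibitem{LK} \Name{Lathrop D. P. \and Kostelich E. J.} \REVIEW{Phys. Rev. A}{40}{1989}{4028}.

\bibitem{HK} \Name{Hramov A. E. \and Koronovskii A. A.} \REVIEW{EPL}{80}{2007}{10001}.

\bibitem{So} \Name{So P., Ott E., Schiff S. J., Kaplan D. T., Sauer T. \and Grebogi C.} \REVIEW{Phys. Rev. Lett.}{76}{1996}{4705}.

\bibitem{PK} \Name{Page J. \and Kerswell R. R.} \REVIEW{J. Fluid Mech.}{886}{2020}{A28}.

\bibitem{BS} \Name{Beck P. \and Schneider T. M.} arXiv:2601.01590 (2026).

\bibitem{LM} \Name{Loh A. \and Mireles James J. D.} arXiv:2611.16706 (2026).

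\bibitem{Godfrey} \Name{Godfrey B. B.} \REVIEW{Phys. Fluids}{30}{1987}{1553}.

\bibitem{Shanks} \Name{Shanks D.} \REVIEW{J. Math. and Phys.}{34}{1955}{1}.

\bibitem{Sidi} \Name{Sidi A.} arXiv:1807.03199 (2018).

\bibitem{BTA} \Name{Barr\'e M., Taylor A. \and d'Aspremont A.} \REVIEW{SIAM J. Math. Data Sci.}{4}{2022}{979}.

\bibitem{RB} \Name{Ruth M. \and Bindel D.} arXiv:2403.19003 (2024).

\bibitem{Mezic} \Name{Mezi\'c I.} \REVIEW{J. Nonlinear Sci.}{30}{2020}{2091}.

\bibitem{Shil} \Name{Shilnikov L. P.} \REVIEW{Math. USSR Sb.}{3}{1967}{353}.

\bibitem{JN} \Name{Juditsky A. \and Nemirovski A.} \REVIEW{Appl. Comput. Harmon. Anal.}{27}{2009}{157}.

\bibitem{AK} \Name{Aranson I. S. \and Kramer L.} \REVIEW{Rev. Mod. Phys.}{74}{2002}{99}.

\bibitem{Henry} \Name{Henry D.} \textit{Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin) 1981, sect.~3.4.

\bibitem{Ang} \Name{Angenent S. B.} \REVIEW{Proc. R. Soc. Edinburgh A}{115}{1990}{91}.

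\bibitem{Temam} \Name{Temam R.} \textit{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd edition (Springer, New York) 1997, chapt.~V.

\bibitem{GK} \Name{Gohberg I. C. \and Krein M. G.} \textit{Introduction to the Theory of Linear Nonselfadjoint Operators} (AMS, Providence) 1969, sects.~II.3 and V.5.

\bibitem{HR} \Name{Hardy G. H. \and Ramanujan S.} \REVIEW{Proc. London Math. Soc. (2)}{16}{1917}{112}.

\end{thebibliography}
\end{document}
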